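# Optimal separations and characterizations for monotone classes beyond VNP

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chatterjee, Gajjar and Tengse introduced the chain $\mathsf{mVNP}\subseteq\mathsf{mVP}_{\rm quant}\subseteq\mathsf{mVP}_{\rm sum,prod}\subseteq\mathsf{mVP}_{\rm proj}$. They separated the second class from the fourth, with a gap of $s$ versus $2^{\Omega(s^{1/3})}$. We separate the third from the fourth with the optimal gap, $s$ versus $2^{\Omega(s)}$. The separating polynomial is transparent, which refutes their conjecture on transparent polynomials. We also separate the second class from the third unconditionally. The first inclusion is strict unless the polynomial hierarchy collapses, and it is an equality if $\mathsf{PSPACE}\subseteq\mathsf{UP}/\mathrm{poly}$. Along the way we characterize monotone VPSPACE, and the families with positive constant terms in $\mathsf{mVP}_{\rm quant}$.

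## 1. Introduction

### Models

We work over $\mathbb R$ with the definitions of [CGT]. An *ordinary monotone circuit* has fan-in-two gates $+$ and $\times$, and its leaves are variables or nonnegative constants. Size is the number of nodes. The stronger models use auxiliary variables $z$, which do not occur in the output polynomial, and the unary gates
$$\mathrm{fix}_{z=b}\,g=g|_{z=b}\quad(b\in\{0,1\}),\qquad \mathrm{sum}_z\,g=g|_{z=0}+g|_{z=1},\qquad \mathrm{prod}_z\,g=g|_{z=0}\cdot g|_{z=1}.$$
The following three models are monotone.

- A *projection circuit* may use fix gates anywhere.
- A *sum/product circuit* may use sum and prod gates anywhere.
- A *quantified circuit* is a sequence of sum and prod gates applied to an ordinary monotone circuit, called its *matrix*.

Families of polynomial size and degree in these models form $\mathsf{mVP}_{\rm proj}$, $\mathsf{mVP}_{\rm sum,prod}$ and $\mathsf{mVP}_{\rm quant}$, respectively. Ordinary monotone circuits give $\mathsf{mVP}$. The class $\mathsf{mVNP}$ consists of the Boolean sums $\sum_b h(x,b)$ with $h\in\mathsf{mVP}$. Dropping the degree bound from $\mathsf{mVP}_{\rm proj}$ gives $\mathsf{mVPSPACE}$.

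A polynomial is *transparent* if some linear map sends its exponent vectors to distinct vertices of a convex polygon.

### Previous results

Yehudayoff [Ye] separated $\mathsf{mVP}$ from $\mathsf{mVNP}$, and Srinivasan [Sr] made the gap strongly exponential. For ordinary monotone circuits, Gashkov and Sergeev [GaS] proved lower bounds $2^{N-o(N)}$ for multilinear polynomials in $N$ variables. Hrubeš and Yehudayoff [HY] proved the lower bound $\Omega(|\operatorname{supp}f|)$ for transparent $f$.

Above $\mathsf{mVNP}$, the best results I know are those of [CGT]:

- The $n\times n$ permanent has projection circuits of size $s=O(n^3)$ and needs quantified circuits of size $2^{\Omega(n)}$. This is $2^{\Omega(s^{1/3})}$, or $2^{\Omega(\sqrt N)}$ in the number $N$ of variables.
- A transparent $f$ needs sum/product circuits of size $|\operatorname{supp}f|/4$.

That paper leaves the strictness of each of the three inclusions open. It also conjectures that a transparent polynomial with a projection circuit of size $s$ has at most $2^{\operatorname{polylog}s}$ monomials.

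### New results

**Theorem 1 (optimal separation).**

(a) The $3n$-variate multilinear polynomial
$$T_n=\sum_{a=0}^{2^n-1}x^{\mathrm{bin}(a)}y^{\mathrm{bin}(a^2)}$$
is transparent and has a projection circuit of size $O(n)$. Every sum/product circuit for it has size at least $2^{n-1}$.

(b) For all integers $2\le K\le N$, some multilinear polynomial in $N$ variables with $0/1$ coefficients has a projection circuit of size $O(K^2N)$ and needs sum/product circuits of size at least $2^{N-2N/K}/(8K^3)$.

Part (a) refutes the conjecture. Its gap is optimal up to the constant in the exponent, because projection gates can be eliminated at cost $s2^s$. Part (b) with $K=N$ gives polynomial size versus $\Omega(2^N/N^3)$. For comparison, every nonnegative multilinear polynomial has an ordinary monotone circuit of size $O(2^N)$.

Following Koiran and Perifel [KP], $\mathsf{VPSPACE}^0$ consists of the integer families with polynomially many variables, degree and coefficient length at most $2^{\mathrm{poly}(n)}$, and coefficient bits and signs computable in $\mathsf{PSPACE}/\mathrm{poly}$. Substituting real constants for some variables gives $\mathsf{VPSPACE}$.

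**Theorem 2 (monotone VPSPACE).**

(a) A family $f$ is in $\mathsf{mVPSPACE}$ if and only if $f_n(x)=F_n(x,\alpha_n)$, where $F\in\mathsf{VPSPACE}^0$ has nonnegative coefficients and $\alpha_n$ is a nonnegative real vector.

(b) Every family in $\mathsf{VPSPACE}$ whose coefficients are integers in $[0,2^{\mathrm{poly}(n)}]$ is in $\mathsf{mVPSPACE}$.

**Theorem 3.** For all $n,k\ge2$, some polynomial of degree at most $k^22^k$ has a sum/product circuit of size $O(k^2n^2)$ and needs quantified circuits of size $\Omega(n^k/(k^22^k))$. Taking $k=\lfloor\log_2n\rfloor$ gives $\mathsf{mVP}_{\rm quant}\ne\mathsf{mVP}_{\rm sum,prod}$.

Inequalities between polynomials are coefficientwise. Let $\mathcal T$ be the class of families $f\in\mathsf{mVP}_{\rm proj}$ such that $g_n\le f_n\le2^{\mathrm{poly}(n)}g_n$ for some $g\in\mathsf{mVP}$.

**Theorem 4.**

(a) $\mathsf{mVP}_{\rm quant}\subseteq\mathcal T$. Conversely, every family in $\mathcal T$ with positive constant terms is in $\mathsf{mVP}_{\rm quant}$.

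(b) If $\mathsf{mVNP}=\mathsf{mVP}_{\rm quant}$, then $\mathsf{PSPACE}\subseteq\mathsf{NP}/\mathrm{poly}$, and the polynomial hierarchy collapses.

(c) If $\mathsf{PSPACE}\subseteq\mathsf{UP}/\mathrm{poly}$, then $\mathsf{mVNP}=\mathsf{mVP}_{\rm quant}=\mathcal T$.

Thus
$$\mathsf{mVNP}\subseteq\mathsf{mVP}_{\rm quant}\subsetneq\mathsf{mVP}_{\rm sum,prod}\subsetneq\mathsf{mVP}_{\rm proj}.$$
Our separation of the first two classes is conditional. By part (c), an unconditional one would prove $\mathsf{PSPACE}\not\subseteq\mathsf P/\mathrm{poly}$.

## 2. Preliminaries

We identify monomials with exponent vectors. We write $|b|$ for Hamming weight and $[P]$ for the $0/1$ value of a predicate $P$.

For a gate $v$ and a Boolean assignment $a$ to all auxiliary variables, let $v[a]$ be the resulting polynomial in the remaining variables. By monotonicity, $a\le a'$ implies $v[a]\le v[a']$. The polynomials $v[a]$ are the gates of an ordinary monotone circuit of size at most $s2^s$, which gives the elimination bound mentioned above.

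We use three published results.

**(F1)** (Poizat [P]; see also Malod [M].) Polynomial-size circuits with projection gates and constants $0,1$ compute families in $\mathsf{VPSPACE}^0$.

**(F2)** ([KP, Theorem 1 in the arXiv version], based on Renegar's algorithm.) Consider $t$ integer polynomials in $k$ variables, of degree at most $d$ and coefficient length at most $L$. They have $(td)^{O(k)}$ sign patterns over $\mathbb R^k$. Given the polynomials in dense form, the $j$th entry of the $i$th pattern is computable in work space $(\log L)(k\log(td))^{O(1)}$.

**(F3)** (Goldwasser and Sipser [GoS].) Given a Boolean circuit and a number $t$, an Arthur–Merlin protocol accepts if the circuit has at least $2t$ satisfying assignments and rejects if it has at most $t$, with bounded error. Amplifying and fixing the coins turns the protocol into polynomial-size nondeterministic circuits.

We also use the standard description of a $\mathsf{PSPACE}/\mathrm{poly}$ predicate $L$. Configurations are strings in $\{0,1\}^h$ with $h=\mathrm{poly}(n)$. Halting and malformed configurations are their own successors, and there is a single accepting configuration $\mathrm{acc}$. The successor relation is a $0/1$ matrix $R$ with one $1$ in each row, and it has a polynomial-size Boolean circuit. Then
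$$L(a)=R^{2^h}(\mathrm{init}(a),\mathrm{acc}),\tag{1}$$
where each bit of $\mathrm{init}(a)$ is a constant or a bit of $a$.

## 3. Programming with projection gates

Represent a bit by two auxiliary variables $(z,\bar z)$, intended to take the values $(0,1)$ and $(1,0)$. Guessing a bit together with its negation is familiar from Boolean monotone complexity [GrS, Sk].

A *table* is a map $U:\{0,1\}^k\to\mathbb R_{\ge0}[x]$. A gate *represents* $U$ if it computes a polynomial $P(x,z,\bar z)$, where $z,\bar z$ are $k$-tuples, with $P(x,a,\mathbf1-a)=U(a)$ for all Boolean $a$. Projection circuits support the following operations. None of them copies a circuit that has already been built.

1. **Pointwise sums and products** cost one gate.
2. **Summing or multiplying over a bit** costs five gates. Combine $\mathrm{fix}_{z=0}\mathrm{fix}_{\bar z=1}P$ and $\mathrm{fix}_{z=1}\mathrm{fix}_{\bar z=0}P$.
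3. **A predicate with a Boolean circuit of size $t$** costs $O(t)$ gates. A predicate on at most three bits is a sum of products of literals. Introduce a bit for each Boolean gate, multiply the local consistency predicates and the output bit, and sum over the new bits. Exactly one assignment to them is consistent.
4. **Calling a represented $k$-bit table $U(z)$** on a tuple $w$ of other bits or constants costs $O(k)$ gates, since $U(w)=\sum_z[z=w]\,U(z)$.

### Proof of Theorem 2

(a) If $f\in\mathsf{mVPSPACE}$, replace the constants of its circuits by variables and apply (F1). The resulting family has nonnegative coefficients.

For the converse, Savitch's recursion [Sa]
$$R^{2^{j+1}}(u,v)=\sum_wR^{2^j}(u,w)\,R^{2^j}(w,v)$$
costs $O(h)$ gates per level. By (1), every $\mathsf{PSPACE}/\mathrm{poly}$ predicate therefore has a polynomial-size representation.

For an integer $j$ with bits $j_l$, the table $j\mapsto X^j$ is represented by $\prod_l(\bar j_l+j_lX^{2^l})$. Let $\mathrm{bit}(e,j)$ be the $j$th bit of the coefficient of the monomial $X^e$ in $F$. Then
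$$F(X)=\sum_{e,j}\mathrm{bit}(e,j)\,2^jX^e\tag{2}$$
has a polynomial-size projection circuit with constants $0,1$. Now substitute $\alpha_n$.

(b) Write $f=\sum_eG_e(\alpha)x^e$, where $\sum_eG_e(y)x^e\in\mathsf{VPSPACE}^0$. Apply (F2) to the $2^{\mathrm{poly}(n)}$ polynomials $G_e(y)-c$, where $c$ ranges over the allowed integer coefficients. Each bit of their dense description is computable in $\mathsf{PSPACE}/\mathrm{poly}$.

The index of their sign pattern at $\alpha$ has polynomial length, so we take it as advice. Given $e$, we can then find in polynomial space the $c$ with $G_e(\alpha)=c$. Hence $f\in\mathsf{VPSPACE}^0$, and (a) applies. ∎

## 4. The optimal separation

Call $S\subseteq\mathbb N^N$ *$k$-thin* if it contains no sumset $A+B$ with $A,B\subseteq\mathbb N^N$ and $|A|,|B|>k$. Call $S$ *Sidon* if $p+q=p'+q'$, for $p,q,p',q'\in S$, implies $\{p,q\}=\{p',q'\}$. Sidon sets are $1$-thin, because $(a+b)+(a'+b')=(a+b')+(a'+b)$.

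The next lemma extends the thin-set method of [GaS] to sum/product circuits.

**Lemma 5.** Let $k\ge1$. If a sum/product circuit of size $s$ computes a polynomial with $k$-thin support $S$, then $|S|\le s\max(2k^2,k^3)$.

*Proof.* Put $S_v=\operatorname{supp}v[\mathbf1]$. For a gate $v$ with children $u,w$, or a single child $u$:

- at an addition, $S_v=S_u\cup S_w$;
- at a multiplication, $S_v=S_u+S_w$;
- at a sum gate, $S_v=S_u$;
- at a prod gate, $S_v=S_u+S'$ for some $S'\subseteq S_u$.

Call $v$ *heavy* if $|S_v|>k$, and let $C_v=\{c\in\mathbb N^N:c+S_v\subseteq S\}$. By thinness, $|C_v|\le k$ for heavy $v$.

We may assume $|S|>k$. Charge each $e\in S$ to the first heavy gate $v$, in a topological order, with $e\in C_v+S_v$. Such a gate exists because the output qualifies. It is neither a leaf nor a sum gate.

Suppose $v$ is a multiplication or a prod gate, and let $u$ be a child. Write $e=c+e_1+e_2$ with $c\in C_v$, $e_1\in S_u$ and $e_2$ in the other summand of $S_v$. Then $c+e_2\in C_u$, so by minimality $u$ is not heavy. Hence $|S_v|\le k^2$, and at most $k^3$ elements are charged to $v$.

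Suppose $v$ is an addition. Then $e\in C_v+S_u$ for some child $u$. Since $C_v\subseteq C_u$, this child is not heavy. So at most $2k^2$ elements are charged to $v$. ∎

**Lemma 6.** The table $M_k(a,b,c)=[ab=c]$, for $k$-bit integers $a,b$ and a $2k$-bit integer $c$, has a representation of size $O(k)$.

*Proof.* Split $2k$-bit integers as $a=a_0+2^ka_1$ and $b=b_0+2^kb_1$. Then
$$M_{2k}(a,b,c)=\sum_{c_{00},c_{01},c_{10},c_{11}}\big[c=c_{00}+2^k(c_{01}+c_{10})+2^{2k}c_{11}\big]\prod_{i,j\in\{0,1\}}M_k(a_i,b_j,c_{ij}).$$
The bracket has a Boolean circuit of size $O(k)$, and the four calls share one circuit for $M_k$. So the sizes satisfy $s(2k)\le s(k)+O(k)$. This proves the lemma for powers of two. For other lengths, pad with zeros. ∎

### Proof of Theorem 1

(a) Reading the two exponent blocks as binary numbers maps the support onto the points $(a,a^2)$, so $T_n$ is transparent. This is the familiar parabola construction of large shadows (cf. [KRSZ, HY]).

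The numbers $a+b$ and $a^2+b^2$ determine $\{a,b\}$. So the support is Sidon, and Lemma 5 gives the lower bound. The upper bound follows from Lemma 6 and
$$T_n=\sum_{a,c}M_n(a,a,c)\prod_i(\bar a_i+a_ix_i)\prod_j(\bar c_j+c_jy_j).$$

(b) Choose a prime $p$ with $2^{N+1}\le p\le2^{N+2}$, and put $\delta=2^{-1-2N/K}$. Then $p\delta\ge1$. Let $q$ be a uniformly random polynomial of degree less than $K^2$ over $\mathbb F_p$. Identifying strings with integers, define
$$S=\{a\in\{0,1\}^N:\ (q(a)\bmod p)<\lfloor p\delta\rfloor\}.$$
The events $a\in S$ are $K^2$-wise independent, with a common probability in $[\delta/2,\delta]$.

Suppose $A+B\subseteq\{0,1\}^N$ with $|A|=|B|=K$. Then $A$ and $B$ consist of $0/1$ vectors and use disjoint sets of coordinates, so $|A+B|=K^2$. Therefore $S$ fails to be $(K-1)$-thin with probability at most
$$2^{2NK}\delta^{K^2}=2^{-K^2}\le1/16.$$

Let $\mu=\mathbb E|S|\ge2^{N-2N/K}/4$. If $\mu<8$, the claimed lower bound is less than $1$, and any $q$ will do. Otherwise Chebyshev's inequality gives $\Pr[|S|<\mu/2]\le4/\mu\le1/2$. So for some $q$ the set $S$ is $(K-1)$-thin and has at least $\mu/2$ elements. Lemma 5 gives the claimed lower bound for $f=\sum_{a\in S}x^a$.

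For the upper bound, evaluate $q(a)$ by Horner's rule. Each of the at most $K^2$ steps is a relation $ua+c=pw+u'$ with $0\le u'<p$, where $c$ is a coefficient of $q$. The relation determines the $O(N)$-bit integers $w,u'$ uniquely. It can be checked with two calls to the multiplication table and $O(N)$ further gates.

Multiply these checks and the final comparison, and sum over the intermediate integers. This represents $[a\in S]$ in size $O(K^2N)$. Finally, $f=\sum_a[a\in S]\prod_i(\bar a_i+a_ix_i)$. ∎

## 5. Quantified circuits versus sum/product circuits

The following lemma is a quantitative form of the exponential-sum expansion in [CGT].

**Lemma 7.** If $f$ has degree $d\ge1$ and a quantified circuit of size $s$, then some $g$ with an ordinary monotone circuit of size $O(ds)$ satisfies $g\le f\le2^{ds}g$.

*Proof.* Let $C$ be the matrix. Fix the variables of some outer quantifiers to Boolean values. Let $P$ be the value of the remaining expression, with $j$ quantifiers left, and let $\delta$ be its degree. We show by induction on $j$ that $g\le P\le2^{j\delta}g$, where $g$ is a nonnegative constant times a product of at most $\delta$ Boolean specializations of $C$.

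If $P$ is constant or $j=0$, take $g=P$. Otherwise let $P_0\le P_1$ be the two branches of the next quantifier. For a sum gate, $P_1\le P\le2P_1$, so the approximant of $P_1$ works. For a prod gate, both branches are nonzero and their degrees add, so the product of their approximants works. ∎

### Proof of Theorem 3

The idea is that a prod gate can select an index $i$ by setting only the $i$th variable of a block to zero.

Use variables $y$ and $x^{ab}_{ij}$, for $1\le a<b\le k$ and $i,j\in[n]$, and auxiliary variables $z_{a,i}$ for $a\in[k]$. Put $I_{a,i}=\prod_{j\ne i}z_{a,j}$ and $J_a=\prod_jz_{a,j}$. Define
$$F_k=\prod_{a<b}\Big(\sum_{i,j}I_{a,i}I_{b,j}\,x^{ab}_{ij}\Big)+y\sum_aJ_a,\qquad F_{a-1}=\sum_{i=1}^n\mathrm{prod}_{z_{a,i}}\ \mathrm{sum}_{\{z_{a,j}:\,j\ne i\}}\ F_a .$$
The polynomial $F_0$ has no auxiliary variables and has degree at most $2^k\binom k2$. Its circuit has size $O(k^2n^2)$.

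For $w\in([n]\cup\{*\})^a$, define $F_a(w)$ by fixing each block $b\le a$ as follows. If $w_b=*$, set the whole block to $1$. Otherwise set $z_{b,w_b}=0$ and the rest of the block to $1$. By monotonicity,
$$\operatorname{supp}F_{a-1}(w)=\operatorname{supp}\sum_{i=1}^nF_a(w,i)\,F_a(w,*).\tag{3}$$

For $c\in[n]^k$ let $m_c=\prod_{a<b}x^{ab}_{c_ac_b}$. We claim:

- If $w$ contains a star, then $F_a(w)$ has $y$-degree $2^{k-a}$, and its leading coefficient in $y$ is a positive constant.
- Otherwise $F_a(w)$ has $y$-degree $2^{k-a}-1$, and its leading coefficient has support $\{m_c:c\text{ extends }w\}$.

For $a=k$, the coefficient of $y$ is the number of stars, and $F_k(w)=m_w$ if there are none. Equation (3) gives the inductive step. Thus the leading coefficient of $F_0$ has support $S=\{m_c:c\in[n]^k\}$.

As in Schnorr's clique bound [Sc], $S$ is Sidon. Indeed, suppose $m_cm_{c'}=m_em_{e'}$. If $c=c'$, then $e=e'=c$. Otherwise choose $a$ with $c_a\ne c'_a$, and order $e,e'$ so that $e_a=c_a$ and $e'_a=c'_a$. Comparing the variables of each pair $\{a,b\}$ gives $e_b=c_b$ and $e'_b=c'_b$.

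Suppose $F_0$ has a quantified circuit of size $s$. Lemma 7 gives an ordinary monotone circuit of size $O(k^22^ks)$ for a polynomial with the same support. Its leading coefficient in $y$ costs no more to compute: at each addition, discard a child of strictly smaller $y$-degree, and then set $y=1$. By Lemma 5, the resulting circuit has size at least $n^k/2$. ∎

## 6. Quantified circuits versus monotone VNP

Sum and prod gates cannot enforce $\bar z=1-z$, so Section 3 does not apply. We show that constraints can still be imposed exactly, up to a small additive constant and a known weight.

### 6.1 Constraints with an additive constant

The next lemma is in the spirit of Hrubeš's $\varepsilon$-sensitive computations [H].

**Lemma 8.** Let $t_1,\dots,t_M:\{0,1\}^N\to[0,1]$ each depend on at most four variables. Let $0<\eta\le1$ and $K=(48M3^M/\eta)^M$. There is an ordinary monotone circuit of size and degree $\mathrm{poly}(M,N)$ whose value at every Boolean $y$ is
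$$K^{|y|}\Big(\eta+\prod_it_i(y)\Big).$$

*Proof.* Put $\varepsilon=\eta/(2M3^M)$ and $\ell_i(r)=t_i+r(1-t_i)$. For a uniform sign $\sigma_i\in\{\pm1\}$ and any real $r$,
$$\mathbb E\big[(1+2(r-1)\sigma_i)\,\ell_i(1+\sigma_i/2)\big]=\ell_i(r).$$
Multiply these identities over $i$, for each of $r=1,0,\varepsilon$, and combine the results. This gives
$$\eta+\prod_it_i=\prod_i\ell_i(\varepsilon)+\mathbb E_\sigma\Big[D(\sigma)\prod_i\ell_i(1+\sigma_i/2)\Big],\tag{4}$$
where
$$D(\sigma)=\eta+\prod_i(1-2\sigma_i)-\prod_i\big(1-2(1-\varepsilon)\sigma_i\big).$$
The two products in $D$ differ by at most $2\varepsilon M3^{M-1}\le\eta$, so $D\ge0$. Also, $D$ depends only on the number of positive signs. Dynamic programming over that number computes (4) from the factors $\ell_i(\varepsilon),\ell_i(1/2),\ell_i(3/2)$ with $O(M^2)$ monotone gates.

Let $V_i$ be the set of variables of $t_i$, and put $K_0=24/\varepsilon$. Each factor $\psi$ with index $i$ takes values in $[\varepsilon,3/2]$. Expand the function $\psi(y)\prod_{j\in V_i}K_0^{y_j}$ as a multilinear polynomial. Its constant term is positive, and the coefficient of a nonempty $S\subseteq V_i$ is
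$$\sum_{T\subseteq S}(-1)^{|S\setminus T|}K_0^{|T|}\psi(1_T)\ \ge\ K_0^{|S|-1}\big(K_0\varepsilon-15\cdot\tfrac32\big)>0 .$$
So this function has a monotone circuit of constant size.

Using these weighted factors multiplies every term of (4) by $\prod_jK_0^{d_jy_j}$, where $d_j=|\{i:j\in V_i\}|\le M$. Multiply the result by $\prod_j\big(1+(K_0^{M-d_j}-1)y_j\big)$. The total weight is then $K^{|y|}$, since $K=K_0^M$. ∎

Call a function $\eta+\prod_it_i$ as in Lemma 8 a *kernel* if $M,N\le\mathrm{poly}(n)$ and $\eta\ge2^{-\mathrm{poly}(n)}$. Its *base* $K$ is then at most $2^{\mathrm{poly}(n)}$.

Weights of this size can be removed when a variable is summed. Let $\lambda\ge2^{-q}$ for an integer $q\ge0$, and put $Q=2^{q+1}-1$. Then $\lambda Q\ge1$. Writing $y=y_1\cdots y_{q+1}$, we have
$$G(0)+\lambda G(1)=\sum_{y_1,\dots,y_{q+1}\in\{0,1\}}Q^{-1}\big(1+(\lambda Q-1)y\big)\,G(y).\tag{5}$$

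### 6.2 A normal form

Circuit constants may be arbitrarily large or small. The next lemma replaces them by probabilities.

**Lemma 9.** Let $\gamma\in\mathbb R_{>0}^k$ and $E\subseteq\{0,\dots,2^l\}^k$, with $\gamma^\mu\le1$ for all $\mu\in E$. There are $r=\mathrm{poly}(k,l)$, a vector $\beta\in(0,1]^r$, and a map $\omega:E\to\{0,1\}^r$ computed by a Boolean circuit of size $\mathrm{poly}(k,l)$, such that $\gamma^\mu=\beta^{\omega(\mu)}$ for all $\mu\in E$.

*Proof.* The vector $-\ln\gamma$ lies in the cone $\{v:\langle\mu,v\rangle\ge0\text{ for all }\mu\in E\}$. Intersect this cone with a closed orthant containing $-\ln\gamma$. The result is a pointed polyhedral cone. By Cramer's rule, its extreme rays have integer generators with entries of absolute value at most $k!\,2^{kl}$.

By Carathéodory's theorem, $-\ln\gamma=\sum_j\theta_jv_j$ for at most $k$ such generators $v_j$ and reals $\theta_j\ge0$. Hence
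$$\gamma^\mu=\prod_j\exp\big(-\theta_j\langle\mu,v_j\rangle\big).$$
Let $\omega(\mu)$ list the bits of the nonnegative integers $\langle\mu,v_j\rangle$, and put $\beta_{j,i}=\exp(-2^i\theta_j)$. ∎

**Lemma 10.** Every $f\in\mathcal T$ can be written as
$$f(x)=\sum_{b\in\{0,1\}^m}\lambda^{|b|}A(b)\,H(x,b),\qquad A(b)=2^{-\ell}+\Pr_\xi[L(b,\xi)].\tag{6}$$
Here $m,\ell\le\mathrm{poly}(n)$, $\lambda\ge2^{-\mathrm{poly}(n)}$, $H\in\mathsf{mVP}$ and $L\in\mathsf{PSPACE}/\mathrm{poly}$. The string $\xi$ consists of polynomially many independent, possibly biased, bits. If $f(0)>0$, then $H(0,0)>0$.

*Proof.* Let $g\le f\le Bg$, where $g\in\mathsf{mVP}$ and $B\le2^{\mathrm{poly}(n)}$ is a power of two. Let $d$ bound the degree, and write $f_e,g_e$ for the coefficients.

*Step 1: mark the monomials of $g$.* Introduce variables $u_{p,i}$, for $p\in[d]$ and each variable $x_i$. Let $m$ be their number. For each gate $v$ of the circuit for $g$ and each $0\le p\le q\le d$, define $v_{p,q}$ as follows.

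- A constant $c$ gives $c\,[p=q]$.
- A variable $x_i$ gives $x_iu_{q,i}$ if $q=p+1$, and $0$ otherwise.
- Additions act componentwise.
- A product $v=v'v''$ gives $\sum_{p\le t\le q}v'_{p,t}v''_{t,q}$.

Every monomial of $v_{p,q}$ has the form $\prod_{t=p+1}^qx_{i_t}u_{t,i_t}$. Summing $v_{0,q}$ over $q$ at the output gives a family in $\mathsf{mVP}$,
$$\hat g(x,u)=\sum_{\tau\in\{0,1\}^m}c_\tau\,x^{e(\tau)}u^\tau,\qquad e(\tau)_i=\sum_p\tau_{p,i},\qquad\hat g(x,\mathbf1)=g.$$
Put $\varphi(\tau)=f_{e(\tau)}/g_{e(\tau)}$, or $\varphi(\tau)=1$ if the denominator is zero. Then
$$1\le\varphi\le B,\qquad f=\sum_\tau c_\tau\,\varphi(\tau)\,x^{e(\tau)}.\tag{7}$$

*Step 2: write $\varphi$ as a positive sum.* By Theorem 2(a), $f_e=F_e(\alpha)$ and $g_e=G_e(\alpha)$. Here $F_e,G_e\in\mathbb N[y]$ are the coefficients of two $\mathsf{VPSPACE}^0$ families. After substituting any zero constants, we may assume that $\alpha$ is strictly positive. Then $D=\operatorname{supp}g=\{e:G_e\ne0\}$ is decidable in $\mathsf{PSPACE}/\mathrm{poly}$.

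Put $\alpha_0=1/\prod_{e\in D}g_e$. Define
$$\Phi_\tau(y_0,y)=y_0\,F_{e(\tau)}(y)\prod_{e\in D\setminus\{e(\tau)\}}G_e(y)\quad\text{if }e(\tau)\in D,$$
and $\Phi_\tau=1$ otherwise. Then $\varphi(\tau)=\Phi_\tau(\alpha_0,\alpha)$.

The construction in (2) represents the tables $e\mapsto F_e$ and $e\mapsto G_e$. By the operations of Section 3, $\sum_\tau\Phi_\tau u^\tau$ has polynomial-size projection circuits with constants $0,1$. By (F1), it is in $\mathsf{VPSPACE}^0$.

Expand its coefficients in binary, and put $\gamma=(\alpha_0,\alpha,2,1/B)$. We obtain
$$\varphi(\tau)/B=\sum_{\mu\in E_\tau}\gamma^\mu,$$
where the vectors $\mu$ have polynomial bit length and the predicate $\mu\in E_\tau$ is in $\mathsf{PSPACE}/\mathrm{poly}$. By (7), every term is at most $1$.

Apply Lemma 9 to $\bigcup_\tau E_\tau$ to get $\beta\in(0,1]^r$ and $\omega$. Pad with unused coordinates so that $|E_\tau|\le2^r$ for all $\tau$.

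*Step 3: write $\varphi$ as the mean of a strictly positive function.* Let the bits $\xi_i$ be independent with $\Pr[\xi_i=1]=\beta_i$. Put
$$X(\tau,\xi)=|\{\mu\in E_\tau:\omega(\mu)\le\xi\}|.$$
Then $\mathbb E_\xi X(\tau,\xi)=\varphi(\tau)/B$.

Let $\theta=2^{-r}/B$, $I=\{i:\beta_i\ge\theta\}$ and $\kappa=\theta^r$. Since $\varphi(\tau)\ge1$, some $\mu\in E_\tau$ has $\beta^{\omega(\mu)}\ge\theta$, and this $\omega(\mu)$ is supported in $I$. Therefore $X(\tau,\xi)\ge\prod_{i\in I}\xi_i$ for every $\tau$.

The mean of this product is at least $\kappa$. Append an independent bit $\xi_0$, with its bias chosen so that $Z=\xi_0\prod_{i\in I}\xi_i$ has mean exactly $\kappa$. Then $\nu=X-Z+\kappa$ satisfies
$$\kappa\le\nu(\tau,\xi)\le2^{r+1},\qquad\mathbb E_\xi\,\nu(\tau,\xi)=\varphi(\tau)/B.$$
The values of $\nu$ are dyadic rationals of polynomial length. They are computable in $\mathsf{PSPACE}/\mathrm{poly}$, with $I$ as part of the advice.

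*Step 4: Möbius inversion.* Put $\lambda=\kappa2^{-m-r-2}$ and
$$\tilde\nu(b,\xi)=\sum_{\tau\ge b}(-\lambda)^{|\tau|-|b|}\,\nu(\tau,\xi).$$
The terms with $\tau\ne b$ have total absolute value at most $\kappa/2$, so $0<\tilde\nu\le2^{r+2}$. By inversion,
$$\sum_{b\ge\tau}\lambda^{|b|-|\tau|}\,\tilde\nu(b,\xi)=\nu(\tau,\xi).\tag{8}$$

Define $A(b)=2^{-r-2}\,\mathbb E_\xi\,\tilde\nu(b,\xi)$ and $H(x,b)=2^{r+2}B\,\hat g(x,b/\lambda)$. Equations (7) and (8) give the expression for $f$ in (6). Also, $H(0,0)$ is a positive multiple of $g(0)$, so it is positive when $f(0)>0$.

Finally, for some $\ell\le\mathrm{poly}(n)$ we have $2^{-r-2}\tilde\nu(b,\xi)=j(b,\xi)/2^\ell$, where the integer $j\in[1,2^\ell]$ is computable in $\mathsf{PSPACE}/\mathrm{poly}$. Append $\ell$ fair bits to $\xi$, and read them as an integer $t\in[0,2^\ell)$. The predicate $L=[t<j-1]$ gives the expression for $A$ in (6). ∎

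### 6.3 Proof of Theorem 4(a)

The inclusion $\mathsf{mVP}_{\rm quant}\subseteq\mathcal T$ follows from Lemma 7. For the converse, we compute (6) by a quantified circuit.

**Multiplying inside the quantifiers.** Take a quantified circuit with free variables, matrix $C$ and $p$ prod gates. Let $P$ be an ordinary monotone circuit that involves no bound variable and has constant term $c>0$.

Write $P=c(1+P')$. Then $P'$ has a monotone circuit of size $O(\operatorname{size}P)$. To see this, compute the nonconstant part $v_+$ of each gate, using $(vw)_+=v_+w+v(0)w_+$ at products.

Let $Z$ be the product of the $p$ variables bound by prod gates. Replace the matrix by
$$c^{1/2^p}(1+ZP')\,C.$$
This multiplies the value of the quantified circuit by $P$. Indeed, evaluate the quantifiers from the inside out. The new factors pass through each sum gate. At each prod gate the scalar is squared, and the second factor equals $1$ on the $0$-branch, so it survives exactly once.

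The additive cost is $O(\operatorname{size}P+p)$. Together with (5), this also lets us sum a free variable with any weight $\lambda\ge2^{-\mathrm{poly}(n)}$, at polynomial additive cost.

**Applying a kernel.** Say that $G(v)$ is *realized with base $K$* if some quantified circuit with free variables $v$ has value $K^{|v|}G(v)$ at every Boolean $v$.

Suppose $G(v)$ is realized with base $K_1\le2^{\mathrm{poly}(n)}$, and $E(u,v,w)$ is a kernel with base $K$. Multiply by the circuit of Lemma 8, whose constant term is at least $\eta>0$. Sum each bit of $v$ with weight $1/(KK_1)$, and each bit of $w$ with weight $1/K$. This realizes
$$u\mapsto\sum_{v,w}E(u,v,w)\,G(v)$$
with base $K$. The new base does not depend on $K_1$. As in Shamir's proof of $\mathsf{IP}=\mathsf{PSPACE}$ [Sh], passing to fresh variables in each round will prevent a blow-up.

**Simulating polynomial space.** Describe $L$ as in (1), and let $\eta=2^{-\mathrm{poly}(n)}$ be chosen below. Write $R(u,v)$ as a sum, over $t$ bits holding Boolean gate values, of a product of local checks. Adding $\eta$ to this product gives a kernel, so we can realize
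$$G_0(u,v)=R(u,v)+\eta2^t.$$

Given $G_j(u',v')$, apply the kernel
$$\eta+\big[(u',v')=(u,w)\text{ if }z=0,\ \text{and }(u',v')=(w,v)\text{ if }z=1\big].$$
The bracket is a product of checks on four bits each. With $c_j=\eta\sum_{u',v'}G_j(u',v')$, the result is $G_j(u,w)+c_j$ at $z=0$ and $G_j(w,v)+c_j$ at $z=1$. Its base $K$ is the same in every round.

Apply $\mathrm{prod}_z$, multiply by $1/K$, and sum the bits of $w$ with weight $K^{-2}$. This realizes, with base $K^2$,
$$G_{j+1}(u,v)=\sum_w\big(G_j(u,w)+c_j\big)\big(G_j(w,v)+c_j\big).$$

If $S$ is a row-stochastic matrix and $\pi\ge0$, then
$$(S+\mathbf1\pi^T)^2=S^2+\mathbf1\big(\pi+S^T\pi+\|\pi\|_1\pi\big)^T.$$
By induction,
$$G_j(u,v)=R^{2^j}(u,v)+\pi_j(v)\quad\text{for some }\pi_j\ge0.$$
In particular, the error does not depend on $u$.

The common row sum $\rho_j=1+\|\pi_j\|_1$ satisfies $\rho_0=1+\eta2^{t+h}$ and $\rho_{j+1}=\rho_j^2(1+\eta4^h)^2$. Hence
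$$\ln\rho_h\le\eta\,\big(2^{t+2h}+2^{3h+1}\big).$$
Choose $\eta=2^{-\mathrm{poly}(n)}$ so that $\rho_h-1\le2^{-\ell-1}$.

**Obtaining $A$ exactly.** Let $\xi$ have length $r'$, and let $\Pr(\xi)$ denote its probability mass. This is a product of one-bit factors with values in $[0,1]$. Apply to $G_h(u,v)$ the kernel
$$\eta'+\Pr(\xi)\,[u=\mathrm{init}(b,\xi)]\,[v=\mathrm{acc}],$$
summing over $\xi,u,v$. This realizes
$$b\mapsto\Pr_\xi[L(b,\xi)]+\pi_h(\mathrm{acc})+\eta'\,2^{r'+h}\rho_h.$$
Take
$$\eta'=\frac{2^{-\ell}-\pi_h(\mathrm{acc})}{2^{r'+h}\rho_h}\in[2^{-\mathrm{poly}(n)},1].$$
The realized function is then exactly $A(b)$, with some base $K'\le2^{\mathrm{poly}(n)}$.

Finally multiply by $H$, which is allowed because $H(0,0)>0$, and sum the bits of $b$ with weight $\lambda/K'$. By (6), the result is $f$. We used $h$ prod gates and polynomially many operations, each of polynomial additive cost. ∎

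### 6.4 Proof of Theorem 4(b)

Let $L\in\mathsf{PSPACE}$, and put
$$f=\sum_{a\in\{0,1\}^n}\big(1+7L(a)\big)x^a.$$
By Theorem 2, $f\in\mathsf{mVP}_{\rm proj}$. Also $g\le f\le8g$ for $g=\prod_i(1+x_i)$, and $f(0)>0$. By part (a) and the hypothesis, $f=\sum_bP(x,b)$ for some $P\in\mathsf{mVP}$.

In the circuit for $P$, replace every gate that computes a constant by a leaf. A *parse tree* is obtained by unfolding the circuit from the output, keeping one child of each addition and both children of each multiplication.

By induction, a parse tree of a nonconstant gate of degree $\delta$ and depth $t$ has at most $\delta(2t+1)$ nodes. The induction uses that degrees add at a nonconstant product, and that the degree of a monotone sum is the maximum of the two degrees. So the parse trees of $P$ have polynomial size.

Let $\alpha$ list the positive constants of the circuit, and let $\mu(T)$ count their occurrences in a parse tree $T$. Then
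$$f_a=\sum_{(b,T)\in W_a}\alpha^{\mu(T)}.$$
Here $(b,T)\in W_a$ means that $T$ uses no zero constant, its $x$-leaves multiply to $x^a$, and $b$ sets all its auxiliary leaves to $1$. The pairs have unique encodings of some polynomial length $q$, and membership in $W_a$ is decidable in $\mathsf P/\mathrm{poly}$.

Each term is at most $8$. Apply Lemma 9 with $\gamma=(\alpha,1/8)$. It writes each term as $8$ times a product of an efficiently computable subset of polynomially many fixed numbers in $(0,1]$. Take polynomially many bits of these numbers as advice. We can then compute a nonnegative integer $w(T)$ with
$$\big|w(T)-2^{q+1}\alpha^{\mu(T)}\big|\le1.$$

The function $N(a)=\sum_{(b,T)\in W_a}w(T)$ counts the satisfying assignments of a polynomial-size Boolean circuit, and $|N(a)-2^{q+1}f_a|\le2^q$. Thus $N(a)\le3\cdot2^q$ if $a\notin L$, and $N(a)\ge15\cdot2^q$ if $a\in L$. By (F3), $L\in\mathsf{NP}/\mathrm{poly}$.

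In particular $\mathsf{coNP}\subseteq\mathsf{NP}/\mathrm{poly}$. By Yap's theorem [Ya], this collapses the polynomial hierarchy to its third level. ∎

### 6.5 Proof of Theorem 4(c)

It suffices to show $\mathcal T\subseteq\mathsf{mVNP}$. Write $f\in\mathcal T$ as in (6). By hypothesis, $L$ has polynomial-size nondeterministic circuits with at most one accepting witness on each input. Let $w$ consist of the witness and the gate values. Then
$$L(b,\xi)=\sum_w\prod_it_i(b,\xi,w),$$
where each $t_i$ is a predicate on at most three bits.

Let $q$ be the total length of $(\xi,w)$. Then
$$A(b)=\sum_{\xi,w}\Big(2^{-\ell-q}+\Pr(\xi)\prod_it_i(b,\xi,w)\Big).$$
The summand is a kernel. Let $K$ be its base and $P$ its circuit from Lemma 8. Then
$$f=\sum_{b,\xi,w}(\lambda/K)^{|b|}\,K^{-|\xi|-|w|}\,P(b,\xi,w)\,H(x,b).$$
Removing the weights by (5) gives a Boolean sum of an ordinary monotone circuit of polynomial size and degree. Hence $f\in\mathsf{mVNP}$. ∎
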